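# Complete Projection for Asynchronous Multiparty Session Types with Mobile Roles and Races

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiparty session types (MSTs) obtain the behaviour of each role in a protocol by projection from a global type. For a fixed set of roles and choices made by a sender, it is known how to project exactly the implementable types. Many services lie outside this setting: they create processes, pass addresses around, and answer whichever request they receive first.

In this paper, we show that implementability is decidable for global types with all three features. These types can involve unboundedly many roles and unboundedly many racing messages. We give a computable projection that is sound and complete for them. It rests on an exact characterisation of implementability for all protocols in which one role owns each choice, whether that role sends, receives, or may do either. Implementability is Ackermann-complete, and EXPSPACE-complete if termination always remains possible. It becomes undecidable if a type may store roles in pairs.

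**Keywords:** Multiparty session types, Verification, Communicating state machines, Petri nets

## 1 Introduction

A role in a distributed protocol acts on the messages it has seen, and these reveal only part of what the other roles have decided. Multiparty Session Types (MSTs) [12] address this problem from the top down. A *global type* describes the whole protocol, and a *projection* extracts the behaviour of each role. A global type is *implementable* if some collection of local behaviours produces exactly the specified executions and never deadlocks.

Majumdar, Mukund, Stutz, and Zufferey [22] extended projection to *sender-driven* choice, where a sender may choose among different receivers. Their motivating example is a load balancer. Later work made projection complete for these types [17, 25] and characterised implementability for infinite-state sender-driven protocols [18, 19]. If the branches of a choice may have arbitrary senders, implementability is undecidable [26].

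These decision procedures concern a fixed, finite set of roles. They can check a load balancer with one client and ten workers. They cannot check one that admits clients, starts workers on demand, tells each worker whom to answer, and serves requests as they arrive. This protocol has no bound on its roles or on its messages in flight, and its central choice is made by a receiver. Session type systems with dynamic participants exist [6, 8, 13], but their well-formedness conditions are only sufficient.

In this paper, we decide implementability for such protocols. Our *mobile global types* can spawn roles, send their names, and keep any number of them in pools. A role can also post a request, which then races with all other pending requests to the same server.

The first step is to treat sends and receives as separate events and to require only that all alternatives at any point belong to one role. For these *owner-driven* protocols, four conditions are necessary and sufficient for implementability (Theorem 9). The theorem places no bound on states, roles, or channels.

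The second step uses the fact that each condition observes one role in at most two runs. We execute both runs over the same names and count the names according to where each run keeps them. The result is a Petri net, and it lets us decide implementability with matching lower bounds (Theorem 10). Finally, we show that two small extensions of the language are undecidable (Theorem 12).

## 2 Multiparty Session Types with Mobile Roles

In this section, we define mobile global types, their implementations, and their projection.

### 2.1 Global Types

Roles are drawn from an infinite set 𝔸 of *names*. A finite set C ⊂ 𝔸 of *constants* contains the roles that exist initially. We fix a finite set of *labels*, some of which are *spawn labels*. A *message* μ = m(a₁,…,a_k) consists of a label and a tuple of names.

For p ≠ q, the *event* p▷q!μ is a send by p to q, and q◁p?μ is the corresponding receive by q. An event belongs to the role written first. A send with a spawn label *spawns* its receiver.

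We also fix a finite set of *pools*. A pool is either *ordinary* or a *request pool*. A request pool has a tag (s, m), where s ∈ C and m is not a spawn label.

**Definition 1 (Syntax).** A *mobile global type* G is a finite system of equations

$$X(\bar x)=\sum_{i\in I}\alpha_i.\;U_i.\;X_i(\bar u_i)$$

with a distinguished initial equation that has no parameters. Each prefix α has one of three forms.

- An *exchange* B. x→y:m(z̄), where x, y, and the entries of z̄ are constants or variables. The list B contains binders v∈A, which take a role out of an ordinary pool A, and νv, which creates a role.
- A *post* x⇝A, where x is a parameter and A is a request pool with tag (s, m). The role x sends m to s and joins A.
- An *accept* y⇠A, where A is a request pool with tag (s, m). The role s receives m from some member of A, which leaves A and is bound to y.

Each U_i is a list of updates A←u, which put a role into an ordinary pool. We require the following.

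1. The acting role (x in an exchange or post, s in an accept) is the same constant or parameter in all branches of an equation. It is the *owner* of the equation.
2. In an exchange, x and y are distinct, and every variable bound by B occurs in x→y:m(z̄). Only the receiver can be bound by ν, and it is so bound exactly when m is a spawn label.
3. The variables in U_i and ū_i are in scope and pairwise distinct. After a post x⇝A, they do not include x.
4. Two sending branches of an equation differ in their label or in the origin of their receiver (which constant, which parameter, which pool, or ν). Two accepting branches differ in their pool.

We write 0 for an equation without branches, and we nest prefixes to abbreviate auxiliary equations. The global types of [22] are the case without name variables and pools.

A *configuration* consists of the current equation and a *location* for every name spawned so far. A location is a parameter position, a pool, or *retired*. Initially no name has been spawned.

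To execute a branch, we choose distinct names for its binders. A binder for a pool takes a member of that pool, and ν takes a non-constant name not yet spawned. An exchange then emits a send, enters an intermediate configuration, and emits the receive. A post emits only a send, and an accept emits only a receive. Finally, the names move as U_i and ū_i prescribe. A posting role moves to its request pool, and the remaining variables in scope are retired.

A *run* of G is a finite sequence of events produced from the initial configuration. It is *maximal* if it has no proper extension.

**Example 2 (Elastic load balancing).** Let s be the only constant. Let Idle be an ordinary pool and Waiting a request pool with tag (s, req).

```
Serve      =  νc. s→c:join. Ask(c)
           +  c⇠Waiting. Pick(c)
Ask(c)     =  c⇝Waiting. Serve
Pick(c)    =  νw. s→w:boot(c). Reply(c,w)
           +  w∈Idle. s→w:job(c). Reply(c,w)
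Reply(c,w) =  w→c:reply. Idle←w. Ask(c)
```

The server either admits a client or accepts any pending request. It passes the client's name to a new or an idle worker, which replies directly. The choice at Serve mixes a send with receives from unboundedly many senders. ∎

### 2.2 Protocols and Implementability

**Notations and Assumptions.** The *view* w⇓p is the subsequence of the events of p in the word w. A word is *compliant* if, in each prefix and on each channel (p, q), the messages received form a prefix of the messages sent. The k-th send on a channel *matches* the k-th receive, and an unmatched send is *in flight*. The *causal order* is generated by matching and by the order within each view.

A compliant word is *legal* if it also satisfies the following.

- **(L1)** A spawned name is not a constant and occurs in no earlier event.
- **(L2)** Every other name in a send event of p, including p itself, is a constant or occurs in an earlier event of p.

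Thus the runtime supplies fresh names, and roles cannot forge addresses.

**Definition 3 (Owner-driven protocols).** A *protocol* is a non-empty, prefix-closed set of compliant words, called runs, with three properties. Every run satisfies (L1). Every non-constant name that occurs in a run is spawned in it. The set is invariant under permutations of 𝔸 that fix each constant.

A role p *owns* a run σ if σe is a run for some event e of p. The protocol is *owner-driven* if no run has two owners.

**Proposition 4.** *The runs of a mobile global type form an owner-driven protocol. Each run determines its configuration. No role performs an event while a message that it sent is in flight.*

*Proof.* By condition 3, every spawned name has one location, so distinct variables denote distinct names. By conditions 4 and 2, the first event of a branch determines the branch and the values of its binders. An exchanged message is received at once. A posting role stays in its request pool, where no other prefix can refer to it, until its message is received. This gives the last claim and compliance. Condition 1 gives unique owners, and the remaining properties are immediate from the semantics. ∎

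We identify a global type with its protocol. A word w is *consistent with* a run ρ if w⇓p is a prefix of ρ⇓p for every p. We define two languages:

- Exec(G) contains the compliant words that are consistent with some run.
- Fin(G) contains the compliant words that have the same views as some maximal run.

A *system* assigns to each name p a non-empty prefix-closed language L_p over the events of p and a set F_p ⊆ L_p. This amounts to a deterministic state machine for each role, possibly with infinitely many states. An *execution* is a legal word w with w⇓p ∈ L_p for all p. It is *terminated* if no message is in flight and w⇓p ∈ F_p for all p.

**Definition 5 (Implementability).** A system *implements* G if the following hold.

- (i) *Protocol fidelity:* its executions are Exec(G), and its terminated executions are Fin(G).
- (ii) *Deadlock freedom:* every execution is terminated or can be extended.

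We call G *implementable* if some system implements it.

As in [19], infinite behaviours are determined by their finite prefixes. Implementations may not add messages or message contents.

### 2.3 Projection

**Definition 6 (Projection).** The projection G↾p is the pair

$$L_p=\{\rho{\Downarrow}p \mid \rho \text{ is a run}\},\qquad F_p=\{\rho{\Downarrow}p\mid \rho\text{ is a maximal run}\}.$$

From now on, L_p and F_p denote these sets. An event e of p is *locally allowed after* σ if (σ⇓p)e ∈ L_p. Equivalently, there is a run ρe with ρ⇓p = σ⇓p.

**Definition 7 (Projectable).** An owner-driven protocol is *projectable* if it satisfies four conditions.

- **(N) Names.** Every run is legal.
- **(P) Persistence.** Let σ be a run and e an event of p. If e is locally allowed after σ and σe is legal, then στe is a run for some τ without events of p.
- **(A) Availability.** There is no run στg with g = q▷p!μ such that
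  1. p owns σ,
  2. g is the first send on (q, p) that is not received in σ,
  3. no event of p in τ causally precedes g, and
  4. p◁q?μ is locally allowed after σ.
- **(T) Termination.** No maximal run has a message in flight.

Condition (P) says that the protocol can honour whatever a role is able to do now. Condition (A) says that a message from later in the run cannot arrive early and be mistaken for a current one.

**Example 8.** The type in Example 2 is projectable.

Workers learn their client from the payload, so (N) holds. There is no maximal run, so (T) holds. The server's view determines the configuration at its next turn, and the view of a client or worker determines when and what it sends. This gives (P).

For (A), whenever the server may accept, every client it has admitted already has a request in flight. Workers receive only from the server. A later reply to a client depends causally on that client's next request.

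Now let a second constant h admit the clients. Make Open the initial equation and replace the first two equations by the following.

```
Open   =  νc. h→c:join. Ask(c)  +  h→s:go. Serve
Serve  =  c⇠Waiting. Pick(c)
Ask(c) =  c⇝Waiting. Open
```

Suppose h admits c₁, sends go, and then admits c₂. The request of c₂ does not depend on any event of s. After receiving go, the server is locally allowed to accept it, because h might have admitted c₂ earlier. But the type prescribes that c₁ is served first. Hence (A) fails. ∎

## 3 Type Soundness and Completeness

**Theorem 9.** *An owner-driven protocol is implementable if and only if it is projectable. In that case, its projections implement it.*

The proof is in Appendix A. It has two main ideas.

**Views determine runs.** Each step of a run belongs to its owner. So if an execution contains all events of a run σ, then every run that explains the execution starts with σ. A violation of (P) or (A) therefore gives an execution that no run explains.

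**Partial explanations can be completed.** Conversely, take an execution w of the projections and a run that does not contradict w. We show that the run can be extended to explain all of w. Persistence leads to a point owned by a role that still has unexplained events. That role's next event can be appended, unless it receives a message that the run has not yet sent. In that case, induction on w yields a violation of (A).

## 4 Decidability and Complexity

Adapting a notion of Stutz [25], we call G *0-reachable* if every run can be extended to one that ends at the equation 0. We write Ackermann for the fast-growing complexity class F_ω.

**Theorem 10.** *Implementability of mobile global types is decidable and Ackermann-complete. For types promised to be 0-reachable, it is EXPSPACE-complete.*

The upper bounds are proved in Appendix B and the lower bounds in Appendix C. Violations of (N) and (A) are coverability properties of a Petri net. A violation of (P) also asserts that no suitable continuation exists. The markings without such a continuation form a computable downward-closed set, and we ask whether this set is reachable. For 0-reachable types, coverability suffices throughout.

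**Proposition 11.** *Given G, a name p, and a word v, it is decidable whether v ∈ L_p and whether v ∈ F_p.*

So the projection is an executable program. By (L2), a role has finitely many possible next sends, up to the choice of a fresh name. By invariance under permutations, all spawned roles run the same program. Its memory cannot be bounded in general: the server in Example 2 has to remember all its workers.

**Theorem 12.** *Implementability is undecidable under each of the following extensions.*

- *(a) A branch may be guarded by the emptiness of a pool.*
- *(b) A pool may hold pairs of roles, even though each name still has only one location.*

In case (b), the configurations of a single run still form a Petri net, up to renaming. The difficulty comes from partial observation. Two runs that a role cannot distinguish may pair the same names differently, and together the two pairings form a linked list.

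**Remark 13.** Checking small populations cannot replace the decision procedure. In our Ackermann-hard instances, a violation involving k names contains a run of a counter system with at most k increments. A primitive recursive bound on k would make Petri net reachability primitive recursive, so no such bound exists.

## 5 Related Work

**Complete Projection.** Stutz [25] proved decidability for 0-reachable sender-driven global types, and Li et al. [17] gave a complete projection. The closest result to Theorem 9 is the characterisation by Li et al. [18] for infinite-state sender-driven protocols. Li and Wies mechanised it and observed that it holds for infinitely many participants [19]. They also extended it to other network architectures [20].

We take from this work the idea of comparing two runs with the same view. Our conditions (P) and (A) generalise its coherence conditions, and (A) descends from the available-message analysis of [22]. The use of projected languages as the canonical implementation goes back to Alur et al. [1]. The protocols in [18, 19] have no receiver-owned choice and no runtime name generation. We know of no published procedure that decides deadlock-free implementability with role creation, name passing, and races.

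**Generalisations of Choice.** Stutz and D'Osualdo [26] separate sends from receives. Their complete projection requires finite control, sender-driven choice, and channel bounds. Their undecidability result uses choices between different senders, which have no single owner. Realisability with unrestricted choice over finitely many roles is studied in [10, 16], and type systems for asynchronous mixed choice are given in [2, 3].

**Dynamic Participants.** Parameterised [9], multirole [8], explicitly connected [13], and dynamically updatable [6] session types guarantee safety through sufficient conditions. They have features that we do not cover, such as index arithmetic and iteration over all members of a role.

Bollig et al. [4] study message sequence charts with process creation and their implementation by automata with registers. Their implementability problem is undecidable. They decide a necessary condition, executability, which corresponds to our condition (N). Counting symmetric processes by their state is a classical technique [11].

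## 6 Conclusion

We have given a sound, complete, and computable projection for global types that create roles, pass names, and contain races, and we have determined the complexity of deciding their implementability. The underlying characterisation holds for every owner-driven protocol, so it can be applied to other specification languages.

Our decision procedure requires racing requests to be addressed to constants and to carry no names. It does not cover multicast to a whole pool or the delegation of a role's input channels. We leave these extensions open.

## A Implementing Projectable Protocols: Proofs

Fix an owner-driven protocol G. When two words have prefix-comparable views, we identify their events by role and position in the view. Matching depends only on views, which gives two facts.

- A compliant word consistent with ρ consists of a causally closed set of events of ρ.
- Every causally closed set of events of ρ, listed in the order of ρ, is a compliant word consistent with ρ.

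**Lemma 14.** *If σ and ρ are runs and σ is consistent with ρ, then σ is a prefix of ρ.*

*Proof.* Let π be their longest common prefix. Suppose σ continues after π with an event e of p. Then ρ also has an event of p after π, so ρ ≠ π. The next event of ρ belongs to the unique owner p of π. It is therefore the event that follows π⇓p in ρ⇓p, which is e. This contradicts the choice of π. ∎

**Lemma 15.** *If (N) holds, every word in Exec(G) is legal.*

*Proof.* Let w be compliant and consistent with ρ. Condition (L2) depends only on views, so w inherits it from ρ.

For (L1), let an event e of w spawn a. Since e is in ρ, the name a is not a constant. Let f be the first event of w that contains a. It is not a receive, because the matching send would contain a earlier. By (L2), f spawns a. As ρ spawns a only once, f = e. ∎

### A.1 Implementable Protocols Are Projectable

Suppose a system implements G. Every run lies in Exec(G), so it is an execution and hence legal. This is (N). It also shows that the local language of each p includes L_p. Consequently:

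(†) Every legal word whose views lie in the sets L_p is consistent with some run.

A maximal run lies in Fin(G), so it is a terminated execution. This gives (T).

For (P), let σe be legal with e locally allowed. By (†), σe is consistent with a run ρ. By Lemma 14, ρ extends σ. The first event of p after σ in ρ is e, as required.

For (A), suppose στg is a violation, and let f = p◁q?μ. Let w consist of σ, then the causal predecessors of g in τ, and then g. This set of events is causally closed, so w ∈ Exec(G), and w is legal by Lemma 15. By item 3, w⇓p = σ⇓p. By item 2, wf is compliant and hence legal. By item 4 and (†), wf is consistent with a run ρ.

By Lemma 14, ρ extends σ. Since p owns σ and ρ has a further event of p, the word σf is a prefix of ρ. But by item 2, the channel (q, p) is empty after σ. So σf is not compliant, a contradiction.

### A.2 Projection Does Not Introduce New Behaviours

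Assume now that G is projectable. Executions refer to the system of its projections.

Call a run σ *compatible* with an execution w if the following hold.

- **(C1)** For every p, one of σ⇓p and w⇓p is a prefix of the other.
- **(C2)** If an event of σ that is not in w spawns a name, then this name does not occur in w.

A role p is *behind* if σ⇓p is a proper prefix of w⇓p. Its *next event* is the event that follows σ⇓p in w⇓p. The *gap* is the number of events of w that are not in σ.

**Lemma 16.** *Let σ be compatible with w, and let e be the next event of a role that is behind. If e is a send, or a receive whose matching send is in σ, then e is locally allowed after σ and σe is legal.*

*Proof.* Let p be the role. The word (σ⇓p)e is a prefix of w⇓p, so e is locally allowed. By (N), σ is legal.

If e is a receive, its matching send is the first unreceived one on its channel in σ. So σe is compliant, and hence legal.

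If e is a send, (L2) is inherited from w. Suppose e spawns a name a that occurs in σ. Then some event of σ spawns a, and by (C2) this event is in w. Since w spawns a only once, the event is e. But e is not in σ, a contradiction. So (L1) holds too. ∎

**Lemma 17.** *Every run σ that is compatible with an execution w extends to a run with which w is consistent.*

*Proof.* We use induction on the length of w, and within it on the gap. If the gap is 0, then σ itself suffices.

Otherwise, let e be the first event of w that is not in σ, and let p be its role. If e is a receive, its matching send is earlier in w and hence in σ. So Lemma 16 applies, and (P) gives a run στe.

Since σe is legal, every name in e is a constant, occurs in σ, or is spawned by e. None of these names is spawned in τ. By invariance under permutations, we may therefore rename the names spawned in τ so that none occurs in w, leaving σ and e unchanged.

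Let τ′ be the longest prefix of τ that has no event of a role that is behind, and put σ′ = στ′. The roles that act in τ′ had already performed all their events of w. Hence σ′ is compatible with w and has the same gap. The event after σ′ in στe belongs to a role r that is behind, so r owns σ′. Let f be the next event of r. There are two cases.

*Case 1: f is a send, or a receive whose matching send is in σ′.* By Lemma 16 and (P), σ′τ″f is a run for some τ″ without events of r. As r is the only owner of σ′, the word τ″ is empty. The run σ′f is compatible with w and has a smaller gap. The inner induction hypothesis applies.

*Case 2: f = r◁q?μ, and its matching send g is not in σ′.* We derive a contradiction. Let w′ be the prefix of w before f. It is a shorter execution, it contains g, and w′⇓r = σ′⇓r.

The run σ′ is compatible with w′. Condition (C1) is clear. For (C2), take a spawning event of σ′ that is not in w′. If it is not in w, its name does not occur in w. If it is in w, it comes after w′, so its name does not occur in w′ by (L1).

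By the outer induction hypothesis, σ′ extends to a run ρ with which w′ is consistent. This run has a prefix σ′τ″g, which violates (A):

1. The role r owns σ′.
2. Since w′⇓r = σ′⇓r and f matches g, the send g is the first on (q, r) that is not received in σ′.
3. All causal predecessors of g lie in w′, and w′ has no event of r beyond σ′.
4. The event f is locally allowed after σ′, because (σ′⇓r)f is a prefix of w⇓r. ∎

### A.3 Proof of Theorem 9

Section A.1 proves one direction. For the other, let G be projectable.

**Executions.** The empty run is compatible with every execution. By Lemma 17, every execution lies in Exec(G). Conversely, every word in Exec(G) is legal by Lemma 15, and its views lie in the prefix-closed sets L_p.

**Termination.** By (T) and the definition of F_p, every word in Fin(G) is a terminated execution. For the converse we use the following observation.

(‡) If σe is a run and e is a send of p, then σ⇓p ∉ F_p.

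Indeed, suppose a maximal run π has π⇓p = σ⇓p. If e spawns a name, we can choose that name outside σ and π. Then πe is legal and e is locally allowed after π. By (P), π has a proper extension, a contradiction.

Now let w be a terminated execution, consistent with a run ρ. Suppose some event of ρ is not in w. Let e be the first one, let p be its role, and let σ be the prefix of ρ before it. If e were a receive, its matching send would be in flight in w. So e is a send, and σ⇓p = w⇓p ∈ F_p contradicts (‡).

Hence w and ρ have the same views, and ρ has no message in flight. Any extension of ρ would begin with a send, again contradicting (‡). So ρ is maximal and w ∈ Fin(G).

**Deadlock freedom.** Let w be an execution that is not terminated, and let it be consistent with ρ. If w and ρ have the same views, then ρ is not maximal, and we replace ρ by a proper extension. Now append to w the first event of ρ that is not in w. The result is compliant and consistent with ρ, so it is an execution. ∎

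## B Deciding Projectability

We use Petri nets with control states and the following known results.

- **(V1)** Reachability is decidable [23] and lies in Ackermann [15].
- **(V2)** If a control state is reachable from a marking, then it is reachable in at most 2^(2^poly(d)) steps. Here d bounds the number of places, the number of control states, and the arc weights. The bound is independent of the marking and of the number of transitions [24].

A *threshold set* is a set of markings defined by a Boolean combination of conditions on the control state and conditions of the form "place x holds at least k tokens". Reachability of a threshold set reduces to (V1). In disjunctive normal form, each disjunct prescribes an interval for each place. We add a final phase that removes an admissible number of tokens from each place, and we ask for the empty marking.

By (V2), the markings from which a given control state is reachable form a threshold set that is computable in elementary time. Indeed, this set is upward closed, and the entries of its minimal elements are bounded by d times the bound in (V2).

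### B.1 Name Nets

A *name net* has finitely many control states and finitely many colours, one of which is the default. A configuration consists of a control state and a colouring of 𝔸 in which almost all names have the default colour. A rule changes the control state, picks a fixed number of distinct names with prescribed colours, and recolours them.

Counting the names of each non-default colour turns a name net into a Petri net. This abstraction is exact. Default names are always available, and two configurations with the same control state and the same counts differ by a permutation.

A mobile global type is a name net whose rules are labelled by events.

- The colours are the locations, one private colour for each constant, and the default colour ⊥ for names not yet spawned.
- A post or an accept is one rule.
- An exchange is two rules. The first emits the send and moves all variables in scope to temporary locations specific to the branch. The second emits the receive and moves them to their final locations.

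There are polynomially many colours and control states.

Fix an *observer* p. By invariance under permutations, it suffices to consider each constant and one non-constant name. The *twin net* for p executes two copies of G, called left and right. Its control state is a pair of control states. The colour of a name is the pair of its colours in the two copies, together with a flag that singles out p. There are three kinds of step:

- an event of a role other than p in the left copy;
- an event of a role other than p in the right copy;
- the same event of p, with the same names, in both copies.

Each step touches a bounded number of names and depends only on their colours and the control state. So the twin net is a name net. Its computations are exactly the interleavings of two runs ρ (left) and σ (right) with ρ⇓p = σ⇓p. Below we add finitely many flags and control phases, which again gives name nets.

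### B.2 Checking the Four Conditions

**Condition (N).** Run one copy of G, and flag each name that occurs in an event of p. Enter an error state when p performs a send that contains an unflagged non-constant name other than the one it spawns. Then (N) fails exactly if the error state is reachable for some observer. From now on we assume (N).

**Condition (T).** Run one copy of G. The markings in which no rule is enabled and some request pool is non-empty form a threshold set. Condition (T) fails exactly if this set is reachable.

**Condition (A).** Run the twin net to obtain ρ and σ. Then freeze the left copy and let the right copy produce a word τ whose first event belongs to p. During τ, maintain two more flags.

- Initially only p is *blocked*. A role becomes blocked when it receives from a blocked role.
- Initially no role is *heard*. A role becomes heard when p receives from it.

Finally, enter an error state if, for the same q and μ, the left copy can perform p◁q?μ, the right copy can perform g = q▷p!μ, and q is neither blocked nor heard.

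Items 1 and 4 of (A) hold by construction. We check that the flags express items 2 and 3.

By Proposition 4, every earlier message of q is received before g. So g is the first send on (q, p) not received in σ exactly if p does not receive from q in τ. This is item 2.

For item 3, we claim that an event in τg equals or causally follows an event of p in τ exactly if its role is blocked once the event has been performed. This follows by induction along τg. It suffices to see that, at each receive, the sender is blocked exactly if the matching send is in τ and was performed while blocked. By Proposition 4, the sender has no event between the send and the receive, so its flag does not change in between. If the send is in σ, then the sender is not p, because p owns σ and so has no message in flight. The sender is then unblocked, as required.

Hence (A) fails exactly if the error state is reachable for some observer.

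**Condition (P).** Run the twin net to obtain ρ and σ. Then take one *probing* step and stop. This step lets the left copy perform an event e of p. It gives distinct marks to the names in e, and it records the shape of e in the control state. It is enabled only if σe is legal.

Legality is determined by the right control state and the right colours of the marked names:

- A send satisfies (L2) by (N). If it spawns a name, that name must have right colour ⊥.
- A receive must match the exchange in progress, or its sender must be in a request pool with the appropriate tag.

Consider now a second net over the same colours. It lets the right copy perform events of roles other than p, and it enters a success state when the right copy performs e on the marked names. Let *Good* be the set of markings from which success is reachable. By (V2), *Good* is a computable threshold set.

A marking obtained by probing lies in *Good* exactly if στe is a run for some τ without events of p. So (P) fails exactly if, for some observer, probing can produce a marking outside *Good*. This is reachability of a threshold set.

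All nets and threshold sets above are computed in elementary time. By (V1) and Theorem 9, implementability is decidable and lies in Ackermann.

### B.3 The 0-Reachable Case

Let G be 0-reachable. Every maximal run then ends at 0. So (T) fails exactly if 0 can be reached with a non-empty request pool, which a single rule can test.

Say that a configuration is *assigned to* p if p is the owner of its equation or, in an intermediate configuration, the receiver of the exchange. We claim that (P) fails exactly if there are a run σ and an event e of some p such that e is locally allowed, σe is legal, and one of the following holds:

- σ ends at 0;
- the configuration of σ is assigned to p, and σe is not a run.

In either case no other role can move after σ, so (P) fails.

Conversely, suppose that no such σ and e exist. Take any σ and e that satisfy the premise of (P), and extend σ to a run στ that ends at 0. If e spawns a name, rename τ so that it avoids this name. Let τ′ be the longest prefix of τ without events of p. Then e is locally allowed after στ′, and στ′e is legal. The first case is excluded, so τ′ ≠ τ, and the configuration of στ′ is assigned to p. The second case is excluded, so στ′e is a run. This proves the claim.

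By condition 2 of Definition 1, all names taken from pools occur in the emitted event. So whether σe is a run depends only on the control state and the colours of the names in e. The probing step can therefore test both cases.

All four conditions have now become control-state reachability questions. The nets have polynomially many places and control states and polynomial arc weights. Their transitions can be guessed and verified in polynomial space. By (V2), a witness can be guessed step by step in exponential space. Savitch's theorem gives the EXPSPACE upper bound. ∎

### B.4 Proof of Proposition 11

Run one copy of G. Give private flags to p and to the names in v. Record in the control state a position in v, and allow p to perform only the event at that position.

Then v ∈ L_p exactly if the end of v is reachable. Moreover, v ∈ F_p exactly if the end of v is reachable with a marking in which no rule of G is enabled. The latter markings form a threshold set. ∎

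## C Lower Bounds and Undecidability

Our reductions use three constants s, t, and p, and no request pools. Call a type *centralised* if each equation is 0, is owned by s, or has the form p→s:m. 0. Proposition 4 and Theorem 9 apply unchanged to the extensions in Theorem 12, and so does the next lemma.

**Lemma 18.** *A centralised type is implementable if and only if (P) holds for the sends of p.*

*Proof.* A message is in flight only during an exchange, and its receive is then the next event. This gives (T), and (P) for receives. Only s and p send. The role s spawns every non-constant name, and p mentions only constants. This gives (N).

Suppose ρe is a run, e is a send of s, and σ⇓s = ρ⇓s. The view of s lists all exchanges of ρ. So σ is either ρ or ρ without its last receive. This gives (P) for the sends of s.

For (A), let r own σ. There are three cases.

- If an exchange to r is in progress, then the only channel on which r ever receives is non-empty. So item 2 fails.
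- If r = p is about to send, then no later send exists.
- If r = s is about to send, then its view determines the current equation, so no receive is locally allowed. Thus item 4 fails.

Theorem 9 concludes the proof. ∎

### C.1 The Lower Bounds of Theorem 10

Consider a finite automaton with non-negative counters 1,…,d, all initially zero. Each transition increments or decrements one counter. Reaching a given state f is EXPSPACE-hard [21]. Reaching f with all counters zero is Ackermann-hard [7, 14].

We use a pool A_i for counter i and an equation X_v for each state v. The initial equation is that of the initial state. The equation X_v has the following branches:

- νw. s→w:θ. A_i←w. X_{v′}, for each transition θ from v to v′ that increments i;
- w∈A_i. s→w:θ. X_{v′}, for each transition θ from v to v′ that decrements i;
- s→t:quit. Q;
- s→t:check. Z, if v = f.

The sizes of the pools simulate the counters exactly. In both reductions below, the only event of p is p▷s!hi. By Lemma 18, the type is implementable exactly if either no run contains this event or every run extends to one that does.

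**EXPSPACE-hardness.** Put Q = 0 and Z = p→s:hi. 0. The type is 0-reachable. The run that quits at once is maximal and contains no event of p. So the type is implementable exactly if f is unreachable.

**Ackermann-hardness.** Put

$$Q = \mathsf p\to\mathsf s{:}\,\mathit{hi}.\,0,\qquad Z = \mathsf s\to\mathsf t{:}\,\mathit{wait}.\,Z+\sum_{i} w{\in}A_i.\;\mathsf s\to w{:}\,\mathit{found}.\,Q .$$

Some run contains the event of p, since s can quit at once. A run extends to one that contains this event unless it has sent check with all pools empty. So the type is implementable exactly if f is not reachable with all counters zero.

Both complexity classes are closed under complement. This completes the proof of Theorem 10. ∎

### C.2 Proof of Theorem 12

For (a), use the EXPSPACE reduction above on a two-counter machine, and guard each zero test by the emptiness of the corresponding pool. The resulting type is implementable exactly if the machine does not reach its halting state.

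For (b), we allow binders (y, y′)∈A and updates A←(u, u′) for pools of pairs, subject to conditions 1–4 of Definition 1. Consider a finite automaton with one initially empty FIFO queue over {0, 1}, whose transitions enqueue or dequeue a letter. Reachability of a state f is undecidable for such automata (cf. [5]).

The type has pools of pairs P₀, P₁, and Link. It starts by spawning a role b₀ and sending its name to p. Then s sends either left or right to t and continues with Y¹(b₀) or Y²(b₀), respectively, at the initial state of the automaton. The role p does not observe this choice.

Let θ be a transition from v to v′ that enqueues c. In both Y¹_v(h) and Y²_v(h), there is a branch in which s spawns two roles a and b, using a spawn label specific to θ. The branch continues as follows.

- In Y¹_v(h): s→p:θ(a,b). P_c←(a,b). Y¹_{v′}(h).
- In Y²_v(h): s→p:θ(a,b). Link←(h,a). Y²_{v′}(b).

Let θ be a transition from v to v′ that dequeues c. The branches are as follows.

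- In Y¹_v(h): (a,b)∈P_c. s→t:θ(a,b). s→p:θ(h,a). Y¹_{v′}(b).
- In Y²_v(h): (x,a)∈Link. s→p:θ(x,a). Y²_{v′}(h).

Finally, Y¹_f has the branch s→p:end. p→s:one. 0, and Y²_f has the branch s→p:end. p→s:two. 0.

The type is centralised. By Lemma 18, it fails to be implementable exactly if a left run and a right run give p the same view ending in end. We show that this happens exactly if f is reachable.

Suppose such a view exists. It lists a path of transitions from the initial state to f. Let the i-th enqueue on this path have letter c_i and names (a_i, b_i). All these names are distinct from each other and from b₀. The left run stores (a_i, b_i) in P_{c_i}, and the right run stores (b_{i−1}, a_i) in Link.

We show by induction on j that the left parameter is b_{j−1} before the j-th dequeue. This holds for j = 1, and enqueues do not change the left parameter. At the j-th dequeue, p therefore sees a pair whose first name is b_{j−1}. In the right run, this pair comes from Link, so it is (b_{j−1}, a_j). In particular, the j-th enqueue has already occurred. The left run must then take (a_j, b_j) from P_{c_j}. So the dequeued letter is c_j, and the left parameter becomes b_j.

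Hence the path respects the queue and is a computation that reaches f. Conversely, given a computation that reaches f, choose the same names on both sides and take the pairs in the order just described. This gives a left run and a right run with the same view ending in end. ∎
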